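\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Face numbers and fundamental groups of cubical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine asymptotically how many vertices a cubical manifold must have in order to carry a fundamental group of given rank. For closed $n$-manifolds and rank at least $r$, the minimum is $(1+o(1))\,2^n\sqrt{2r}$ as $n$ and $r$ tend to infinity. This is the cubical counterpart of \emph{K\"uhnel's bound} for triangulations. For manifolds with boundary we prove a bound without error term, which is asymptotically attained in each dimension.

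We also add a topological term to the \emph{cubical lower bound theorem}. We prove the cubical analogue of Kalai's manifold inequality for the top quarter of the face numbers, up to a factor which tends to one with the dimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper is concerned with the following two problems on face numbers of manifolds.

\begin{question}\label{q:main}
Consider a closed $n$-manifold whose fundamental group needs $r$ generators.
\begin{itemize}
\item How many vertices must a decomposition of this manifold into cubes have?
\item Given the number of vertices, how many cubes of each dimension must it have?
\end{itemize}
\end{question}

A \emph{cubical complex} is a finite regular cell complex whose closed cells are combinatorial cubes, any two of which meet in a common face, possibly empty. A \emph{cubical manifold} is a connected cubical complex whose underlying space is a topological manifold. We write $f_k(K)$ for the number of $k$-dimensional faces of $K$. The \emph{rank} $\rk(K)$ is the least number of generators of $\pi_1(K)$. It is at least the first Betti number of $K$ over any field.

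\smallskip
For triangulations, good answers are known. Kalai~\cite{Kal87} conjectured that the first Betti number adds a definite term to the lower bound theorem, and Novik and Swartz~\cite{NS09} proved this for orientable manifolds. Murai and Novik~\cite{MN17} showed that every closed connected simplicial manifold of dimension $n\geq3$ satisfies
\[ f_1-(n+1)f_0+\binom{n+2}{2}\ \geq\ \binom{n+2}{2}\rk. \]
Since $f_1\leq\binom{f_0}2$, this gives
\begin{equation}\label{eq:simplicial}
\binom{f_0-n-1}{2}\ \geq\ \binom{n+2}{2}\rk,
\end{equation}
a bound of the type introduced by K\"uhnel, see~\cite{Kuh95,Lut05}.

\smallskip
The cubical theory is less advanced. Blind and Blind~\cite{BB90} proved $f_0\geq2^{n+1}$ for boundaries of cubical polytopes, and Klee~\cite{Kle11} extended this to pseudomanifolds. Jockusch's lower bound conjecture~\cite{Joc93} was recently proved by Folkerts~\cite{Fol26}, for all closed cubical manifolds. None of these bounds grows with the rank. One can triangulate a cubical manifold without new vertices and apply~\eqref{eq:simplicial}, but for large $r$ this gives only about $n\sqrt r$ vertices. We show that the correct order is $2^n\sqrt r$, and we find the constant.

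\subsection{The number of vertices}

For a real number $x$, we set $\binom x2:=x(x-1)/2$.

\begin{thm}[K\"uhnel bound for closed cubical manifolds]\label{thm:closed}
For each $\eps>0$ there is an integer $n_0$ such that every closed cubical manifold $K$ of dimension $n\geq n_0$ satisfies
\[ \rk(K)\ \leq\ \binom{x-1}{2}+\eps x^2,\qquad\text{where } x=f_0(K)/2^n. \]
Conversely, for each $n\geq3$ and each prime $q\equiv1\pmod 4$, there is a closed cubical $n$-manifold with $q\,2^n$ vertices whose fundamental group is free of rank $(q-1)(q-4)/2$.
\end{thm}

The integer $n_0$ does not depend on $x$. The ratio of consecutive primes congruent to $1$ modulo $4$ tends to one, so we get the following answer to the first part of Question~\ref{q:main}.

\begin{cor}
The least number of vertices of a closed cubical $n$-manifold of rank at least $r$ is $(1+o(1))\,2^n\sqrt{2r}$ as $\min(n,r)\to\infty$.
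\end{cor}

If a boundary is allowed, the scale $2^n$ is replaced by $2^{n-1}$ and there is no error term. Recall that a pure simplicial complex is \emph{strongly connected} if any two facets are joined by a chain of facets in which consecutive ones share a ridge.

\begin{thm}[K\"uhnel bound for cubical manifolds with boundary]\label{thm:boundary}
Let $K$ be a connected pure cubical complex of dimension $n\geq 2$ whose vertex links are strongly connected, for instance a cubical manifold with boundary. Then
\[ \rk(K)\ \leq\ \binom{y-1}{2},\qquad\text{where } y=f_0(K)/2^{n-1}. \]
For each $n$ and each integer $y\geq2$, some such complex attains equality. For each $n$ and each prime $y\equiv1\pmod4$, some manifold with boundary has rank $(y-1)(y-4)/2$.
\end{thm}

\subsection{A lower bound theorem with a topological term}

Set $\beta_k:=\binom n{k-1}$ for $1\leq k<n$ and $\beta_n:=n-1$, and define
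\[ \varphi_k(n,N,r):=2^{-k}\Bigl[\binom{n+1}{k}N+\beta_k\bigl(N+2^{n+1}(r-1)\bigr)\Bigr]. \]
Folkerts's theorem~\cite[Theorem 5.2]{Fol26} gives $f_k\geq\varphi_k(n,f_0,0)$ for closed cubical manifolds of dimension $n\geq3$. The analogue of Kalai's manifold inequality is obtained by putting $\rk(K)$ in place of $0$.

\begin{thm}[Lower bounds for the top face numbers]\label{thm:faces}
For each $\eps>0$ there is an integer $n_0$ such that every closed cubical manifold $K$ of dimension $n\geq n_0$ satisfies
\[ (1+\eps)\,f_k(K)\ \geq\ \varphi_k\bigl(n,f_0(K),\rk(K)\bigr)\qquad\text{for all } 3n/4\leq k\leq n. \]
In each dimension $n\geq3$, there are closed cubical manifolds of arbitrarily large rank with $f_k=\varphi_k(n,f_0,\rk)$ for all $1\leq k\leq n$.
\end{thm}

In particular, a closed cubical $n$-manifold of rank $r$ has at least $(2-o(1))\,nr$ facets as $n\to\infty$, and the constant $2$ is optimal. Theorem~\ref{thm:faces} answers the second part of Question~\ref{q:main} only partially. We do not prove the inequality for small $k$, and we do not remove $\eps$.

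\subsection{The total size of the stars}

The three theorems are deduced from linear inequalities for the quantity
\[ s(K):=\sum_k2^kf_k(K), \]
which is the number of ordered pairs of vertices lying in a common cube.

\begin{thm}[Star inequalities]\label{thm:star}
Let $K$ be a connected pure cubical complex of dimension $n\geq2$ whose vertex links are strongly connected.
\begin{enumerate}
\item We have $s(K)\geq3\cdot2^{n-1}f_0(K)+2^{2n-1}(\rk(K)-1)$.
\item For each $\eps>0$ there is an integer $n_0$, depending only on $\eps$, with the following property. If $n\geq n_0$ and each $(n-1)$-cube of $K$ lies in exactly two $n$-cubes, then
\[ (1+\eps)\,s(K)\geq3\cdot2^{n}f_0(K)+2^{2n+1}(\rk(K)-1). \]
\end{enumerate}
\end{thm}

We prove this by averaging a Morse inequality over all orderings of the vertices. In the simplicial setting this idea goes back to K\"uhnel~\cite{Kuh95} and to the $\mu$-numbers of Bagchi and Datta~\cite{BD14}, and it was applied to fundamental groups by Murai and Novik~\cite{MN17}. We use it after replacing each cube by the simplex on its $2^n$ vertices. The contribution of a vertex then counts components in a random graph on \emph{all the faces} of its link.

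Part (1) follows by adding the facets of the link one at a time. For part (2), we have to gain a factor four. We do so by showing that a closed link behaves like a complex of one dimension more, outside two sets of faces which can be estimated directly.

\subsection{Organization of the paper}

Section~\ref{sec:prel} collects the facts we need on links. In Section~\ref{sec:morse} we bound the rank by a sum of local terms. These terms are estimated in Section~\ref{sec:strong} for strongly connected links, and in Section~\ref{sec:closed} for pseudomanifolds. The global bounds are derived in Section~\ref{sec:global}. Section~\ref{sec:examples} contains the constructions which prove the sharpness assertions, and some questions.

\subsection{Basic notations}

We write $A+a$ and $A-a$ for $A\cup\{a\}$ and $A\smallsetminus\{a\}$. A simplicial complex $\Delta$ is identified with its set of faces, the empty face included, and $|\Delta|$ is the number of faces. The \emph{size} of a face is its number of vertices. The indicator of an event is denoted by $\one[\,\cdot\,]$. Throughout, we set
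\[ D:=2^n. \]

\section{Preliminaries}\label{sec:prel}

\subsection{Links and opposite vertices}

Let $v$ be a vertex of a cubical complex $K$. A cube containing $v$ is determined by its set of edges at $v$, because two cubes meet in a common face. These sets of edges form a simplicial complex $L_v$, the \emph{link} of $v$. For $\sigma\in L_v$, let $Q_\sigma$ be the corresponding cube, and let $u_\sigma$ be the vertex of $Q_\sigma$ opposite to $v$. Thus $u_\emptyset=v$. The following count of opposite vertices was used by Klee~\cite{Kle11}.

\begin{lemma}\label{lem:opposite}
The map $\sigma\mapsto u_\sigma$ is a bijection from $L_v$ to the set of vertices which share a cube with $v$. We have $u_\sigma\in Q_\tau$ if and only if $\sigma\subseteq\tau$. Moreover,
\[ s(K)=\sum_v|L_v|\leq f_0(K)^2. \]
\end{lemma}

\begin{proof}
A cube containing $v$ and $u_\sigma$ meets $Q_\sigma$ in a face which contains two opposite vertices of $Q_\sigma$, that is, in $Q_\sigma$ itself. This gives the second assertion and injectivity. Every vertex of a cube through $v$ is opposite to $v$ in some face of that cube, which gives surjectivity. Finally, a $k$-cube is counted in $2^k$ links.
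\end{proof}

\subsection{Pseudomanifolds and homology spheres}

A \emph{pseudomanifold} is a strongly connected pure simplicial complex in which every ridge lies in exactly two facets. The link of a face of codimension two is then a disjoint union of cycles.

The vertex links of a cubical manifold are strongly connected. If the manifold is closed, they are homology spheres over $\F_2$, and in particular pseudomanifolds.

Let $\Delta$ be pure, with facets of size $n$. Its $h$-vector is defined by requiring that, for every $k$, the number of faces of size $k$ be $\sum_ih_i\binom{n-i}{n-k}$. Set $g_0:=1$ and $g_j:=h_j-h_{j-1}$. The next result is needed only for Theorem~\ref{thm:faces}.

\begin{thm}[Dehn--Sommerville relations and $g$-theorem for spheres~\cite{Adi18,PP20,KX23}]\label{thm:g}
If $\Delta$ is a homology sphere over $\F_2$ with facets of size $n$, then $h_i=h_{n-i}$ for all $i$, and $g_j\geq0$ for $j\leq n/2$.
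\end{thm}

\section{Random orderings and the fundamental group}\label{sec:morse}

In this section we reduce Theorem~\ref{thm:star} to a problem about one simplicial complex.

\subsection{The local invariant}

Let $\Delta$ be a simplicial complex. Two faces $\sigma$ and $\tau$ are \emph{adjacent} if $\sigma\cup\tau\in\Delta$. We denote by $\st(\sigma)$ the set of faces adjacent to $\sigma$. It contains $\emptyset$ and $\sigma$.

\begin{defi}
Let $p\in[0,1]$. \emph{Mark} each nonempty face of $\Delta$ independently with probability $p$. The empty face is never marked. Let $c$ be the number of connected components of the adjacency graph on the marked faces, with $c=0$ if nothing is marked. We set
\[ \Phi(\Delta):=\int_0^1(\E_p[c]-1)\,dp. \]
\end{defi}

Let $O$ be a set of faces containing $\emptyset$. It has no mark with probability $(1-p)^{|O|-1}$, and the integral of this probability is $1/|O|$. For $O\subseteq B$, define
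\[ \chi(O,B):=\one[\text{$B$ has a mark and $O$ has none}]. \]
Then
\begin{equation}\label{eq:step}
\int_0^1\E_p[\chi(O,B)]\,dp=\frac1{|O|}-\frac1{|B|}=\frac{|B\smallsetminus O|}{|O|\,|B|}.
\end{equation}

\subsection{The Morse inequality}

\begin{prop}\label{prop:morse}
Every connected cubical complex $K$ satisfies $\rk(K)-1\leq\sum_v\Phi(L_v)$.
\end{prop}

\begin{proof}
Let $S$ be the simplicial complex whose faces are the sets of vertices lying in a common cube of $K$. Cover $K$ by its maximal cubes, and cover $S$ by the corresponding simplices. The two covers have the same nerve, and their nonempty intersections are cubes and simplices, respectively. By the nerve theorem~\cite[Theorem 10.6]{Bjo95}, $S$ and $K$ are homotopy equivalent.

We now argue as in~\cite{MN17}. For a finite complex $X$, let $\rho(X)$ be the sum of $\rk(X')-1$ over the components $X'$ of $X$. Adding an isolated vertex decreases $\rho$ by one. Attaching an edge increases it by at most one. Attaching a cell of higher dimension does not increase it.

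Order the vertices, and build $S$ by adding them one at a time. Adding $v$ attaches a cone over a subcomplex $\Lambda_v$, which has $c_v$ components, say. Choose a spanning forest of $\Lambda_v$. Up to homotopy, attaching the cone over this forest amounts to adding one vertex and $c_v$ edges. The remaining cells of the cone have dimension at least two. Hence $\rho$ increases by at most $c_v-1$, and
\[ \rk(K)-1=\rho(S)\leq\sum_v(c_v-1). \]

Now order the vertices according to independent uniform labels in $[0,1]$. Condition on the label of $v$ being $p$, and mark $\sigma\in L_v$ if $u_\sigma$ precedes $v$. By Lemma~\ref{lem:opposite}, the nonempty faces of $L_v$ are marked independently with probability $p$, and the graph of $\Lambda_v$ is the adjacency graph on the marked faces. So the expectation of $c_v-1$ is $\Phi(L_v)$.
\end{proof}

\section{Strongly connected links}\label{sec:strong}

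The first estimate below is all that is needed for Theorem~\ref{thm:boundary}. The second will be used for large values of $p$ in the next section.

\begin{prop}\label{prop:strong}
Let $\Delta$ be a strongly connected pure simplicial complex with facets of size $n\geq2$. Then
\begin{equation}\label{eq:strong}
\Phi(\Delta)\leq\frac{|\Delta|-3D/2}{D^2/2}.
\end{equation}
Moreover, for every $p$, we have
\begin{equation}\label{eq:tail}
\E_p[c]-1\leq|\Delta|\,p\,e^{-pD/4}.
\end{equation}
\end{prop}

\begin{proof}
Order the facets $F_1,F_2,\dots$ so that each one after the first shares a ridge with an earlier one. Let $B_i$ be the set of all $D$ subsets of $F_i$. For $i\geq2$, set $O_i:=B_i\cap(B_1\cup\dots\cup B_{i-1})$. Then $|O_i|\geq D/2$.

Given a component of marked faces, let $i$ be the least index such that it meets $B_i$. The faces in $B_i$ are pairwise adjacent, so the component contains every marked face of $B_i$. Consequently $i$ determines the component, and $O_i$ has no mark if $i\geq2$. This shows that
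\[ c\leq\one[B_1\text{ has a mark}]+\sum_{i\geq2}\chi(O_i,B_i). \]
By~\eqref{eq:step}, we get
\[ \Phi(\Delta)\leq-\frac1D+\sum_{i\geq2}\frac{|B_i\smallsetminus O_i|}{D^2/2}=-\frac1D+\frac{|\Delta|-D}{D^2/2}, \]
which is~\eqref{eq:strong}. For~\eqref{eq:tail}, note that $\E_p[\chi(O_i,B_i)]\leq|B_i\smallsetminus O_i|\,p\,(1-p)^{D/2-1}$ and that $D/2-1\geq D/4$.
\end{proof}

\section{Closed links}\label{sec:closed}

\subsection{Statement of the local inequality}

This section is devoted to the following result.

\begin{thm}[Local inequality for pseudomanifolds]\label{thm:local}
For each $\eps>0$ there is an integer $n_0$ such that every pseudomanifold $\Delta$ with facets of size $n\geq n_0$ satisfies
\[ \Phi(\Delta)\leq\frac{(1+\eps)|\Delta|-3D}{2D^2}. \]
\end{thm}

Apart from $\eps$, this is what~\eqref{eq:strong} would give if the facets had size $n+1$. We will therefore look for sets of $n+1$ vertices almost all of whose subsets are faces.

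\smallskip
Fix $0<\delta\leq1/25$. Choose successively integers $T,H,W,J,t$, depending only on $\delta$, with
\begin{gather*}
T\geq2,\qquad(4T+16)e^{-T/4}\leq\delta,\qquad H\geq T/\delta,\qquad W=16H,\\
J\geq\max(8H,\delta^{-2}),\qquad t\geq8/\delta,\qquad T^3\,2^{-t/4}\leq\delta.
\end{gather*}
We assume that $n-1\geq tW^J$. In particular $n\geq1/\delta$ and $D\geq T$. The constants implied by $O(\cdot)$ below are absolute.

We will use the following instance of Chebyshev's inequality.
\begin{equation}\label{eq:cheb}
\parbox{0.84\textwidth}{Given $m$ elements of a finite set, the proportion of its subsets which omit fewer than $m/4$ of these elements is at most $4/m$.}
\end{equation}

\subsection{Heavy faces and blocks}

\begin{defi}
A face $\sigma$ is \emph{heavy} if $|\st(\sigma)|\geq HD+2$.
\end{defi}

\begin{lemma}[Apex lemma]\label{lem:apex}
Let $G$ be a set of $n$ vertices, not necessarily a face, and let $Y\subseteq G$. Suppose that for each $y\in Y$ we are given a vertex $z(y)\notin G$ such that $G-y+z(y)$ is a facet. If $z$ takes at least $W$ values, then at least $(1-\delta)D$ subsets of $G$ are heavy faces.
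\end{lemma}

\begin{proof}
Choose $W$ elements of $Y$ on which $z$ is injective. By~\eqref{eq:cheb}, and since $4/W\leq\delta$, at least $(1-\delta)D$ subsets $\sigma$ of $G$ omit at least $W/4$ of them. For each omitted $y$, the set $\sigma$ lies in the facet $G-y+z(y)$. So it is a face, and it is adjacent to the $D/2$ subsets of that facet which contain $z(y)$. These families are disjoint for different $y$. Hence $|\st(\sigma)|\geq WD/8=2HD$.
\end{proof}

\begin{defi}
Let $Y$ be a set of $t$ vertices. A set $\sigma$ is \emph{$Y$-sparse} if $|Y\smallsetminus\sigma|\geq t/4$. Let $X\supseteq Y$ be a set of $n+1$ vertices such that $X-y$ is a facet for every $y\in Y$. The \emph{block} $B(X,Y)$ is the set of $Y$-sparse subsets of $X$.
\end{defi}

By~\eqref{eq:cheb}, in any set containing $Y$, a proportion at least $1-\delta/2$ of the subsets are $Y$-sparse. A block $B$ consists of faces and contains $\emptyset$, and
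\begin{equation}\label{eq:blocksize}
(2-\delta)D\leq|B|\leq2D.
\end{equation}
If $\sigma,\tau\in B$ are not adjacent, then $\tau\supseteq Y\smallsetminus\sigma$. It follows that
\begin{equation}\label{eq:nearclique}
|B\smallsetminus\st(\sigma)|\leq2D\cdot2^{-t/4}\qquad\text{for every }\sigma\in B.
\end{equation}

\subsection{Exhaustion by blocks}

We will choose a sequence of blocks. At a given moment, a face is called \emph{old} if it is empty, or heavy, or belongs to a block already chosen. A set of $n$ vertices is \emph{covered} if at least $(1-\delta)D$ of its subsets are old faces. For a term $B$ of the sequence, let $O_B$ be the set of faces of $B$ which are old just before $B$ is chosen, and set $N_B:=B\smallsetminus O_B$. The sets $N_B$ are pairwise disjoint.

\begin{lemma}[Exhaustion lemma]\label{lem:exhaustion}
There is a finite sequence of blocks, at the end of which all the facets are covered, and in which each block is of one of the following kinds.
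\begin{itemize}
\item \emph{(Initial)} There is at most one such block, and it comes first.
\item \emph{(Regular)} We have $|O_B|\geq(1-2\delta)D$.
\item \emph{(Exceptional)} We have $|O_B|\geq D/4$. There are at most $2\delta|\Delta|/D$ such blocks.
\end{itemize}
\end{lemma}

We postpone the proof to Section~\ref{subsec:exhaustion} and first derive the theorem.

\subsection{Proof of Theorem~\ref{thm:local}}

Set $p_0:=T/D$. By~\eqref{eq:tail},
\begin{equation}\label{eq:est-tail}
\int_{p_0}^1(\E_p[c]-1)\,dp\leq(4T+16)e^{-T/4}\,\frac{|\Delta|}{D^2}\leq\delta\,\frac{|\Delta|}{D^2}.
\end{equation}
Fix a sequence as in Lemma~\ref{lem:exhaustion}. Let $U$ be the set of faces which are still not old at its end. We write
\[ c=c_{\rm h}+\sum_Bc_B+c_U. \]
Here $c_{\rm h}$ counts the components which contain a heavy face, and $c_U$ counts those contained in $U$. Every other component meets some block, and is counted in $c_B$ for the first block $B$ that it meets.

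\subsubsection{Components containing a heavy face}

Let $p>0$. The expected number of marked faces is at most $p|\Delta|$. So the expected number of components with at least $HDp/2$ members is at most $2|\Delta|/(HD)$.

Any other component counted by $c_{\rm h}$ contains a marked heavy face with fewer than $HDp/2$ marked neighbours. A heavy face has at least $HD$ nonempty neighbours other than itself. By Chernoff's bound, this event has probability at most $p\,e^{-HDp/8}$ for each heavy face. Therefore
\begin{equation}\label{eq:est-heavy}
\int_0^{p_0}\E_p[c_{\rm h}]\,dp\leq\Bigl(\frac{2T}H+\frac{64}{H^2}\Bigr)\frac{|\Delta|}{D^2}=O(\delta)\,\frac{|\Delta|}{D^2}.
\end{equation}

\subsubsection{Components contained in $U$}

For $\sigma\in U$, let $M_\sigma$ be the number of faces in $\st(\sigma)$ which are old at the end of the sequence. If $\sigma$ belongs to a component contained in $U$, then $\sigma$ is marked and none of these faces is. The integral of the probability of this event is
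\[ \int_0^1p(1-p)^{M_\sigma-1}\,dp\leq M_\sigma^{-2}. \]

If $\sigma$ is not a facet, it lies in a ridge, hence in two facets which have $3D/2$ subsets altogether. Both facets are covered, so $M_\sigma\geq(3/2-2\delta)D\geq\sqrt2\,D$. If $\sigma$ is a facet, then $M_\sigma\geq(1-\delta)D$. There are at most $2|\Delta|/n\leq2\delta|\Delta|$ facets, since the ridges are $n/2$ times as numerous as the facets. We obtain
\begin{equation}\label{eq:est-left}
\int_0^{p_0}\E_p[c_U]\,dp\leq\frac{|U|}{2D^2}+O(\delta)\,\frac{|\Delta|}{D^2}.
\end{equation}

\subsubsection{Components assigned to a block}

A component counted by $c_B$ meets $N_B$ and is disjoint from $O_B$. Let $Z_B$ be the number of marked faces of $N_B$ which fail to be adjacent to some marked face of $B$. If $c_B\geq2$, or if $O_B$ has a mark, then each of the $c_B$ components contributes to $Z_B$. Thus in all cases
\[ c_B\leq\chi(O_B,B)+Z_B. \]
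By~\eqref{eq:nearclique}, we have $\E_p[Z_B]\leq|N_B|\,p^2\cdot2D\cdot2^{-t/4}$. Hence
\begin{equation}\label{eq:est-Z}
\sum_B\int_0^{p_0}\E_p[Z_B]\,dp\leq T^3\,2^{-t/4}\,\frac{|\Delta|}{D^2}\leq\delta\,\frac{|\Delta|}{D^2}.
\end{equation}
By~\eqref{eq:step} and~\eqref{eq:blocksize}, the integral of $\E_p[\chi(O_B,B)]$ is at most $(1+O(\delta))|N_B|/(2D^2)$ for a regular block, and at most $4/D$ for an exceptional one. Consequently,
\begin{equation}\label{eq:est-blocks}
\sum_{B\text{ not initial}}\int_0^{p_0}\E_p[\chi(O_B,B)]\,dp\leq\sum_{B\text{ regular}}\frac{|N_B|}{2D^2}+O(\delta)\,\frac{|\Delta|}{D^2}.
\end{equation}

\subsubsection{End of the proof}

It remains to account for the initial block and for the term $-1$ on $[0,p_0]$.

If there is no initial block, this term contributes $-T/D\leq-3/(2D)$, and we have $|U|+\sum_{B\text{ regular}}|N_B|\leq|\Delta|$.

If there is an initial block $B_0$, then $\chi(O_{B_0},B_0)-1\leq-\one[B_0\text{ has no mark}]$. By~\eqref{eq:blocksize}, the contribution is at most
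\[ -\frac{1-(1-p_0)^{|B_0|}}{|B_0|}\leq-\frac{1-e^{-T}}{2D}\leq-\frac{1-\delta}{2D}. \]
In this case we also have $|U|+\sum_{B\text{ regular}}|N_B|\leq|\Delta|-(2-\delta)D$.

In both cases, adding \eqref{eq:est-tail}--\eqref{eq:est-blocks} and using $|\Delta|\geq D$ gives
\[ \Phi(\Delta)\leq\frac{|\Delta|-3D}{2D^2}+O(\delta)\,\frac{|\Delta|}{D^2}. \]
We conclude by taking $\delta$ small in terms of $\eps$. \qed

\subsection{Proof of the exhaustion lemma}\label{subsec:exhaustion}

\subsubsection{The initial block}

Suppose that no facet is covered at the start, and take a facet $F$. For $y\in F$, let $F-y+z(y)$ be the other facet through the ridge $F-y$. Heavy faces are old, so by Lemma~\ref{lem:apex} the map $z$ takes fewer than $W$ values. Some value $x$ is therefore taken on a set $Y$ of size $t$. We choose $B(F+x,Y)$ as the initial block. After this, $F$ is covered.

From now on some facet is covered. We proceed in rounds, each of which covers at least one more facet.

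\subsubsection{Turning around a ridge}

Suppose that some facet is not covered. By strong connectivity, there is a ridge $R$ lying in a facet $R+a$ which is not covered and in a facet $R+a'$ which is covered. For each $y\in R$, consider the cycle through $y$ in the link of $R-y$. It has the form
\[ y,\quad a=z_0(y),\quad z_1(y),\quad\dots,\quad z_{\ell(y)}(y)=a', \]
where the $z_i(y)$ are distinct vertices outside $R$.

We construct vertices $x_0,x_1,\dots$ and sets $R=Y_0\supseteq Y_1\supseteq\cdots$ such that
\[ |Y_i|\geq(n-1)/W^i\qquad\text{and}\qquad z_i(y)=x_i\ \text{ for all }y\in Y_i. \]
Start with $x_0=a$, and write $G_i:=R+x_i$. We stop as soon as $G_i$ is covered or $i=J$.

If we do not stop at $i$, then $x_i\neq a'$, because $R+a'$ is covered. So $z_{i+1}(y)$ is defined for every $y\in Y_i$. It lies outside $G_i$, and $G_i-y+z_{i+1}(y)$ is a facet. As $G_i$ is not covered, Lemma~\ref{lem:apex} shows that $z_{i+1}$ takes fewer than $W$ values on $Y_i$. Let $x_{i+1}$ be a most frequent value, and let $Y_{i+1}\subseteq Y_i$ be the set on which it is taken.

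Let $j$ be the index at which we stop, so that $1\leq j\leq J$. Choose $Y\subseteq Y_j$ of size $t$. Then
\[ B_i:=B(R+x_{i-1}+x_i,\,Y),\qquad1\leq i\leq j, \]
are blocks, and $B_i$ contains all the $Y$-sparse subsets of $G_{i-1}$ and of $G_i$. We append these blocks to the sequence, in an order specified below. Afterwards the facet $G_0=R+a$ is covered.

\subsubsection{Short rounds}

If $G_j$ is covered, we use the order $B_j,B_{j-1},\dots,B_1$. At least $(1-3\delta/2)D$ subsets of $G_j$ are both old and $Y$-sparse, so $B_j$ is regular. Each later block shares at least $(1-\delta/2)D$ faces with the one before it, and so it is regular too.

\subsubsection{Long rounds}

Otherwise $j=J$, and none of $G_0,\dots,G_J$ is covered at the start of the round. We use the order $B_1,\dots,B_J$. As above, $B_2,\dots,B_J$ are regular. Since $R+a'$ is covered, at least $D/2-\delta D-\delta D/4\geq D/4$ subsets of $R$ are both old and $Y$-sparse. We declare $B_1$ exceptional.

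It remains to bound the number of long rounds. A $Y$-sparse subset $\sigma$ of $R$ omits some $y\in Y$. For each $1\leq i\leq J$, it is adjacent to the $D/4$ subsets of $R-y+x_i$ which contain $x_i$. Thus $|\st(\sigma)|\geq JD/4\geq2HD$. So $\sigma$ is heavy, and in particular old.

On the other hand, each $G_i$ has more than $\delta D$ subsets which are not old at the start of the round, and more than $\delta D/2$ of these are $Y$-sparse. By the previous paragraph, the latter all contain $x_i$. They are therefore different for different $i$. All of them become old during the round. Hence a long round makes at least $J\delta D/2\geq D/(2\delta)$ faces old, and there are at most $2\delta|\Delta|/D$ long rounds. \qed

\section{The global bounds}\label{sec:global}

We now prove the inequalities stated in the introduction.

\subsection{Stars and vertices}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
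Each link $L_v$ has facets of size $n$, and in case (2) it is a pseudomanifold. Insert~\eqref{eq:strong}, respectively Theorem~\ref{thm:local}, in Proposition~\ref{prop:morse}, and use $s(K)=\sum_v|L_v|$.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorems~\ref{thm:closed} and~\ref{thm:boundary}]
By Lemma~\ref{lem:opposite}, we have $s(K)\leq f_0(K)^2$. The two parts of Theorem~\ref{thm:star} then give
\[ \rk(K)\leq1+\frac{y^2-3y}2=\binom{y-1}2\qquad\text{and}\qquad\rk(K)\leq1+\frac{(1+\eps)x^2-3x}2\leq\binom{x-1}2+\eps x^2.\qedhere \]
\end{proof}

\subsection{The top face numbers}

\begin{lemma}\label{lem:compare}
Let $n$ be sufficiently large, and let $3n/4\leq k\leq n$. Let $\Delta$ be a homology sphere over $\F_2$ with facets of size $n$. The number $a_k$ of its faces of size $k$ satisfies
\[ a_k\geq\binom{n+1}k+\beta_k\max\Bigl(0,\frac{|\Delta|}D-2\Bigr). \]
\end{lemma}

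\begin{proof}
Set $e:=n-k+1\leq n/4+1$. By the symmetry of the $h$-vector, we have $a_k=\sum_{j\leq n/2}g_jm_j$ and $|\Delta|=\sum_{j\leq n/2}g_jw_j$, where
\[ m_j=\sum_{\ell=j}^{n-j}\binom\ell{e-1}=\binom{n-j+1}e-\binom je,\qquad w_j=\sum_{\ell=j}^{n-j}2^\ell\leq2^{1-j}D. \]
Note that $m_0=\binom{n+1}k$ and $m_1=\beta_k$. The $g_j$ are nonnegative by Theorem~\ref{thm:g}. So it is enough to prove $m_j\geq2^{1-j}m_1$ for $2\leq j\leq n/2$.

Using $m_1\leq\binom ne$ and $\binom je\leq\frac j{n-j+1}\binom{n-j+1}e$, we find
\[ \frac{m_j}{m_1}\geq\Bigl(1-\frac j{n-j+1}\Bigr)\prod_{i=0}^{j-2}\Bigl(1-\frac e{n-i}\Bigr). \]
Every factor of the product is at least $1/2$. For $n\geq20$, those with $i\leq n/4$ are at least $3/5$. If $j\leq n/8$, this gives $2^{j-1}m_j/m_1\geq\frac67\cdot\frac65>1$. If $j>n/8$, it gives $2^{j-1}m_j/m_1\geq\frac1n(6/5)^{n/8-1}$, which exceeds one for large $n$.
\end{proof}

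\begin{proof}[Proof of the inequality in Theorem~\ref{thm:faces}]
Write $N=f_0(K)$, $r=\rk(K)$ and $m_0=\binom{n+1}k$. Summing Lemma~\ref{lem:compare} over the vertex links gives
\[ 2^kf_k\geq m_0N\qquad\text{and}\qquad2^kf_k\geq m_0N+\beta_k\Bigl(\frac{s(K)}D-2N\Bigr). \]
Let $\eta=\eps/2$. Multiply the second inequality by $1+\eta$, and apply Theorem~\ref{thm:star}\,(2) with $\eta$ in place of $\eps$. We get
\[ (1+\eta)2^kf_k\geq2^k\varphi_k(n,N,r)+\eta(m_0-2\beta_k)N. \]
Since $\beta_k\leq m_0$, the last term is at least $-\eta m_0N\geq-\eta2^kf_k$. The result follows.
\end{proof}

\section{Examples and further questions}\label{sec:examples}

The examples below complete the proofs of Theorems~\ref{thm:closed}, \ref{thm:boundary} and~\ref{thm:faces}. We write $I$ for the unit interval. Products and subcomplexes of cubical complexes are again cubical complexes.

\subsection{Thickened complete graphs}

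\begin{example}[Equality in Theorem~\ref{thm:boundary}]
Let $\Gamma$ be the complete graph on $y\geq2$ vertices. The complex $\Gamma\times I^{n-1}$ has $y\,2^{n-1}$ vertices and rank $\binom{y-1}2$. Each vertex link is the join of $y-1$ points with a simplex, and so is strongly connected.
\end{example}

\subsection{Quadrangulated surfaces over finite fields}

The surface in this section is the vertex-face quadrangulation of a classical map of Heffter~\cite{Hef98}. We describe it directly.

Let $q\geq4$ be a power of two or a prime congruent to $1$ modulo $4$, and let $\alpha$ generate $\F_q^\times$. Then $-\alpha$ is a generator as well. Take a black and a white copy of $\F_q$, and join a black vertex $u$ to a white vertex $w$ whenever $u\neq w$. For $u\in\F_q$ and $e\in\F_q^\times$, attach a square $S(u,e)$ with
\[ \text{black vertices }\ u,\ u+(1+\alpha)e,\qquad\text{and white vertices }\ u+e,\ u+\alpha e. \]
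The pair $(u+(1+\alpha)e,-e)$ gives the same four vertices, and we attach only one square for the two pairs. Call the resulting complex $\Sigma_q$.

Since $\alpha\neq\pm1$, a square is determined by its two black vertices, and also by its two white vertices. Two distinct squares therefore meet in at most an edge, and $\Sigma_q$ is a cubical complex. Index the neighbours of a vertex by their differences with it. The edges of the link are the pairs $\{e,\alpha e\}$ at a black vertex, and the pairs $\{e,-\alpha e\}$ at a white one. So every link is a cycle of length $q-1$. Thus $\Sigma_q$ is a closed connected surface, with
\[ f_0=2q,\qquad f_1=q(q-1),\qquad f_2=q(q-1)/2. \]

Remove the interiors of $b\geq1$ pairwise disjoint squares. We obtain a surface $Q$ with boundary, whose fundamental group is free of rank
\[ r=1-(f_0-f_1+f_2-b)=\frac{q(q-5)}2+b+1. \]
The product $Q\times I^{n-2}$ is a cubical $n$-manifold with boundary, with $q\,2^{n-1}$ vertices and rank $r$.

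For $n\geq3$, consider also the closed cubical $n$-manifold $K:=\partial(Q\times I^{n-1})$, which has $q\,2^n$ vertices. The manifold $Q\times I^{n-1}$ has a handle decomposition with handles of index zero and one. Dually, it is built from its boundary by attaching handles of index at least $n\geq 3$. Hence $K$ is connected, and $\pi_1(K)$ is also free of rank $r$.

\begin{example}[Sharpness of Theorems~\ref{thm:closed} and~\ref{thm:boundary}]
Take $q$ prime and $b=1$. Then $r=(q-1)(q-4)/2$, and the two manifolds above are the ones required.
\end{example}

\begin{example}[Equality in Theorem~\ref{thm:faces}]
Let $q$ be a power of two. The $b=q/2$ squares $S(u,1)$ partition the vertices of $\Sigma_q$. Removing them gives $r=q^2/2-2q+1$, and turns every link into a path on $q-1$ vertices.

Each vertex link of $K$ is then the boundary of the join of this path with a simplex on $n-1$ vertices. This is a stacked sphere, with $g_1=q-3$ and $g_j=0$ for $2\leq j\leq n/2$. With $N=q\,2^n$, we obtain
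\[ 2^kf_k(K)=\binom{n+1}kN+\beta_k(q-3)N\qquad\text{and}\qquad(q-3)N=N+2^{n+1}(r-1). \]
Thus $f_k(K)=\varphi_k(n,N,r)$ for all $1\leq k\leq n$.
\end{example}

\begin{remark}
The error term in Theorem~\ref{thm:star}\,(2) cannot be dropped. The boundary of the $(n+1)$-cube has $s(K)=2D(2D-1)$, while the right hand side equals $4D^2$.
\end{remark}

\subsection{Questions}

Our results leave the following problems open.

\smallskip
\noindent\ --\, Does every closed cubical manifold of dimension $n\geq3$ satisfy $f_1\geq\varphi_1(n,f_0,\rk)$, that is,
\[ 2f_1-(n+2)f_0\geq2^{n+1}(\rk-1)\,? \]
By the lower bound theorem for the vertex links, this would give Theorem~\ref{thm:faces} for all $k$, with $\eps=0$.

\smallskip
\noindent\ --\, For a fixed dimension $n\geq3$, what is the upper limit of $\rk(K)/f_0(K)^2$ over closed cubical $n$-manifolds as $f_0(K)\to\infty$? By Theorem~\ref{thm:boundary} and the examples above, it lies between $2^{-2n-1}$ and $2^{-2n+1}$.

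\smallskip
\noindent\ --\, Is the $i$-th Betti number of a cubical $n$-manifold at most $C_i\,(f_0/2^n)^2$, for a constant $C_i$ independent of $n$?

\end{document}
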